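\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\x}{\bs x}
\newcommand{\y}{\bs y}
\newcommand{\z}{\bs z}
\newcommand{\sg}{{\bs \sigma}}
\newcommand{\hmu}{\widehat\mu_N}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[A short proof of the Eyring-Kramers formula]
{Non-reversible random walks in a potential field: a short proof of
metastability and of the Eyring-Kramers formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

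\begin{abstract}
We give a short proof of the theorems of Landim and Seo on cyclic
random walks in a potential field: the sharp estimate of the
capacities, the convergence to a Markov chain on each metastable time
scale, and the Eyring-Kramers formula. All three follow from one
estimate on the bilinear Dirichlet form, obtained from the
Cauchy-Schwarz inequality and a summation by parts against a Gaussian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Sharp asymptotics for reversible random walks in a potential field go
back to Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}, and the motion
among valleys of equal depth was described in \cite{LMT}. Landim and
Seo \cite{LS} extended these results to non-reversible walks generated
by the translates of a cycle. They computed the capacities between
valleys, identified the limiting Markov chains, and proved the
Eyring-Kramers formula.

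Their proof rests on the Dirichlet and Thomson principles of \cite{GL,
Slo}. It builds test flows for the walk and for its adjoint, computes
their divergences, and transports these to the bottom of the wells.
The jump rates need a further argument with collapsed chains, after
which the martingale approach of \cite{BL} is applied.

The simplest later method known to us is that of Lee and Seo
\cite{LeeS1}, written for diffusions. It dispenses with flows by
pairing the equilibrium potential with one test function. An
integration by parts then produces a bulk term, which contains the
adjoint generator applied to the test function, and surface terms on a
box around the saddle point. Both have to be estimated. Hou \cite{Hou}
combines this scheme with a perturbation argument to allow H\"older
coefficients, and Nectoux \cite{Nec} adapts it to non-Gibbsian
diffusions. Kim and Seo \cite{KS} give a related method for spin
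systems. Convergence to a Markov chain is obtained in \cite{RS, LeeS2}
by testing a Poisson or a resolvent equation, see \cite{LMS} for the
general theory.

We prove here the three theorems of \cite{LS}. We keep the pairing of
Lee and Seo, but neither the bulk term nor the surface terms appear.
There are two reasons. First, the current of the test function is
replaced by an explicit Gaussian \emph{before} summing by parts. This
costs one Cauchy-Schwarz inequality, and no generator is ever applied
to the test function. Second, we use coordinates which normalize the
Hessian and whose first axis is the unstable direction of the drift.
The Gaussian does not depend on the first coordinate, so that the
prefactor comes from the fundamental theorem of calculus. The resulting
estimate, Proposition \ref{main}, holds against all bounded functions.
Hence it requires no previous bound on capacities or equilibrium
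potentials, and it gives the exit law of a valley directly.

Several ingredients are borrowed. The error function profile and its
stationary current across a quadratic saddle are those of Kramers
\cite{Kra} and Langer \cite{Lgr}. The degenerate Gaussian also appears
in \cite[Section 4]{LS}, and Proposition \ref{main} may be seen as a
dual form of the flow constructed in \cite[Section 5]{LS}. Section
\ref{sec7} is a stopped version of the resolvent argument of
\cite{LeeS2, LMS}, and Section \ref{sec8} uses the classical relation
between Green functions and capacities \cite{BEGK, BL}. What we need of
these ideas is proved below. Apart from textbook facts, the only quoted
result is the description of the soft topology in \cite{Lan}.

\section{Notation and Results}
\label{sec2}

\noindent{\bf The domain and potential field.} Fix a bounded domain
$\Xi\subset\bb R^d$ whose boundary is piecewise $C^1$, and a function
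$F\in C^1(\overline\Xi)\cap C^2(\Xi)$ with finitely many critical
points. The exterior normal derivative of $F$ is positive on
$\partial\Xi$. Its Hessian is positive definite at the local minima,
and has one negative and $d-1$ positive eigenvalues at the saddle
points. Sublevel sets are taken in $\overline\Xi$. Because of the
boundary condition, each connected component of a set $\{F\le h\}$
contains a local minimum of $F$ lying in $\Xi$.

Set $F_N=F+G_N/N$, where the functions $G_N:\overline\Xi\to\bb R$ are
uniformly bounded and converge, locally uniformly in $\Xi$, to a
continuous function $G$.

\smallskip\noindent{\bf The dynamics.} Let $\gamma=(\z_0,\dots,\z_L)$,
$\z_0=\z_L=\bs 0$, be a simple cycle in $\bb Z^d$ whose steps
$\z_{j+1}-\z_j$ generate the group $\bb Z^d$. Indices along $\gamma$
are taken modulo $L$. For $\x\in N^{-1}\bb Z^d$, write
\begin{equation*}
\x_j\;=\;\x+\z_j/N\;,\qquad \gamma^N_{\x}\;=\;\{\x_0,\dots,\x_{L-1}\}\;.
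\end{equation*}
Let $\widehat\Xi_N$ be the set of $\x$ such that
$\gamma^N_{\x}\subset\overline\Xi$, and let $\Xi_N$ be the union of
these cycles. The walk $X_N(t)$ is the Markov chain on $\Xi_N$ in which
every $\x\in\widehat\Xi_N$ and $0\le j<L$ contribute a jump from $\x_j$
to $\x_{j+1}$ at rate
\begin{equation*}
e^{-N[\overline F_N(\x)-F_N(\x_j)]}\;,\quad\text{where}\quad
\overline F_N(\x)\;=\;\frac 1L\sum_{j=0}^{L-1}F_N(\x_j)\;.
\end{equation*}
We write $\mc L_N$ for its generator, and $\bb P_{\x}$, $\bb E_{\x}$
for its law and expectation when it starts at $\x$. The probability
measure $\mu_N=Z_N^{-1}e^{-NF_N}$ is stationary. For
$\y\in\overline\Xi$, $[\y]_N$ is a point of $\Xi_N$ nearest to $\y$.

A \emph{path} is a sequence in $\Xi_N$ which follows edges of the
cycles, in either direction. In Theorems \ref{t2} and \ref{t3} the
discretization is assumed not to disconnect the wells at
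$\partial\Xi$. This is tacit in \cite{LS}, see Remark \ref{rm1}, and
reads as follows.
\begin{itemize}
\item[{\bf (C)}] For each $\eta>0$ there is $\delta>0$ such that, for
large $N$, any two points of $\Xi_N\cap\{F\le H\}$ at distance at most
$\delta$ are joined by a path of diameter at most $\eta$.
\end{itemize}
Here $H$ is the height which we now fix.

\smallskip\noindent{\bf The valleys.} Let $H$ be the height of a saddle
point and $\Omega$ a connected component of $\{F\le H\}$. Let
$\mathring W_i$, $i\in S=\{1,\dots,M\}$, be the components of
$\Xi\cap\{F<H\}$ contained in $\Omega$, and suppose that $M\ge 2$.
Their closures $W_i$, the wells, cover $\Omega$. As in \cite{LS}, two
wells meet only at saddle points of height $H$. Write $\mf
S_{i,k}=W_i\cap W_k$, $i\ne k$, and let $\mf S$ be the union of these
sets.

Let $h_i=\min_{W_i}F$, choose any point $\bs m_i\in W_i$ at which this
value is attained, and set $\bs m_i^N=[\bs m_i]_N$. Take
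$0<\epsilon<\min_i(H-h_i)$ so small that each set
$W_i^\epsilon=W_i\cap\{F\le H-\epsilon\}$ is connected. The valleys and
their weights are
\begin{equation*}
\mc E^i_N\;=\;W^\epsilon_i\cap\Xi_N\;,\qquad
\nu_i\;=\;\sum_{\bs m\in W_i:\,F(\bs m)=h_i}
\frac{e^{-G(\bs m)}}{\sqrt{\det({\rm Hess}\,F)(\bs m)}}\;,
\end{equation*}
and $\mc E_N(A)=\bigcup_{i\in A}\mc E^i_N$ for $A\subset S$.

Let $\bb A=\sum_{j}(\z_j-\z_{j+1})\,\z_j^\dagger$, where $\dagger$ is
transposition, and let $\bb H_\sg=({\rm Hess}\,F)(\sg)$, $\sg\in\mf S$.
By Lemma \ref{app}, $\bb A\bb H_\sg$ has exactly one negative
eigenvalue, $-\mu_\sg$. Set
\begin{equation*}
\omega_\sg\;=\;\frac{\mu_\sg\, e^{-G(\sg)}}{\sqrt{-\det\bb H_\sg}}\;,
\qquad \omega_{i,k}\;=\;\sum_{\sg\in\mf S_{i,k}}\omega_\sg\;,\qquad
\omega_{i,i}\;=\;0\;.
\end{equation*}

\smallskip\noindent{\bf Hitting times and capacities.} Let $H_{\mc A}$
and $H^+_{\mc A}$ be the hitting and return times of $\mc
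A\subset\Xi_N$, and let $\lambda_N(\x)$ be the total jump rate at $\x$.
For disjoint sets $\mc A$, $\mc B$,
\begin{equation*}
\Cap_N(\mc A,\mc B)\;=\;\sum_{\x\in\mc A}\mu_N(\x)\,\lambda_N(\x)\,
\bb P_{\x}[H_{\mc B}<H^+_{\mc A}]\;.
\end{equation*}
Let $Y$ be a reversible chain on $S$ with conductances $\omega_{i,k}$.
It is irreducible because $\Omega$ is connected, and its Dirichlet form
is
\begin{equation*}
\mc D_Y(q,p)\;=\;\frac12\sum_{i,k\in S}\omega_{i,k}\,
[q(i)-q(k)]\,[p(i)-p(k)]\;.
\end{equation*}
Let $q_{A,B}(k)$ be the probability that $Y$, started at $k$, hits $A$
before $B$, and let $\Cap_Y(A,B)=\mc D_Y(q_{A,B},q_{A,B})$. In
particular, $q_{A,\varnothing}=1$ and $\Cap_Y(A,\varnothing)=0$. Set
\begin{equation*}
\kappa_N\;=\;Z_N^{-1}\,(2\pi N)^{\frac d2-1}\,e^{-NH}\;.
\end{equation*}

\begin{theorem}
\label{t1}
If $A$, $B$ are disjoint, non-empty subsets of $S$, then
\begin{equation*}
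\Cap_N(\mc E_N(A),\mc E_N(B))\;=\;[1+o_N(1)]\,\kappa_N\,\Cap_Y(A,B)\;.
\end{equation*}
\end{theorem}

\noindent{\bf Metastability.} Let $\theta_1<\dots<\theta_l$ be the
distinct values of the depths $H-h_i$. For $1\le m\le l$, set
\begin{equation*}
T_m=\{i: H-h_i=\theta_m\}\;,\quad S_m=\{i:H-h_i\ge\theta_m\}\;,\quad
\beta^{(m)}_N=2\pi N e^{N\theta_m}\;.
\end{equation*}
For $i\ne k$ in $S_m$, let $c_m(i,i)=0$ and
\begin{align*}
2\,c_m(i,k)\;&=\;\Cap_Y(\{i\},S_m\setminus\{i\})
+\Cap_Y(\{k\},S_m\setminus\{k\})\\
&\qquad-\Cap_Y(\{i,k\},S_m\setminus\{i,k\})\;.
\end{align*}
Let $\mb Q^{(m)}_i$ be the law of the chain on $S_m$, started at $i$,
with jump rates
\begin{equation*}
r_m(i,k)\;=\;\mb 1\{i\in T_m\}\,c_m(i,k)/\nu_i\;.
\end{equation*}
Set $Y^{(m)}_N(t)=i$ if $X_N(t)\in\mc E^i_N$ with $i\in S_m$, and
$Y^{(m)}_N(t)=N$ if $X_N(t)\notin\mc E_N(S_m)$.

\begin{theorem}
\label{t2}
Let $1\le m\le l$, $i\in S_m$ and $\x^N\in\mc E^i_N$. Under $\bb
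P_{\x^N}$, the law of $Y^{(m)}_N(\beta^{(m)}_N\,\cdot)$ converges to
$\mb Q^{(m)}_i$ in the soft topology of \cite{Lan}.
\end{theorem}

\noindent{\bf Eyring-Kramers formula.} Let $\mc M_i$ be the set of
local minima $\bs m\notin W_i$ with $F(\bs m)\le h_i$, and let $[\mc
M_i]_N=\{[\bs m]_N:\bs m\in\mc M_i\}$.

\begin{theorem}
\label{t3}
Let $i\in T_m$, and suppose that $S_m\neq\{i\}$, that is, that the
denominator below does not vanish. Then
\begin{equation*}
\bb E_{\bs m^N_i}\big[H_{[\mc M_i]_N}\big]\;=\;[1+o_N(1)]\,
\frac{\nu_i\,\beta^{(m)}_N}{\sum_{k\in S_m}c_m(i,k)}\;\cdot
\end{equation*}
\end{theorem}

These are Theorems 2.1, 2.2 and 2.5 of \cite{LS}. The Lipschitz
conditions imposed there on ${\rm Hess}\,F$ and on $G_N$ are not
needed.

\begin{remark}[The boundary]
\label{rm1}
Condition (C) and the bound on $G_N$ near $\partial\Xi$ are not listed
in \cite{LS}. However, the proof of Lemma 10.3 there discretizes curves
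issued from arbitrary points of a valley, and bounds $\mu_N$ by a
multiple of $Z_N^{-1}e^{-NF}$. Some such conditions are unavoidable. An
unbounded $G_N$ may create traps of any depth next to $\partial\Xi$. If
$\gamma$ is the unit square and $\overline\Xi$ has the corner
$\{(a,b):2b\le a\le 3b\}$, the cycle based at $(8,3)/N$ meets no other
one, and a walk started there never leaves it.

Condition (C) is automatic if $F>H$ on $\partial\Xi$, by Lemma
\ref{l32}(a) below. It is also automatic if $\partial\Xi$ is $C^1$.
Indeed, the steps of $\gamma$ span $\bb R^d$ and add up to zero, so
that near any boundary point one of them, $\bs w$, points strictly
inward. The translate by $\bs w/N$ of a cycle near this point stays in
$\overline\Xi$ and shares a vertex with the original one. Two nearby
points can thus be moved a small fixed distance inward, where Lemma
\ref{l32}(a) joins them.
\end{remark}

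\section{Dirichlet form, paths and capacities}
\label{sec3}

From now on $N$ is large, and $C$ stands for finite constants which do
not depend on $N$ or on the function $u$.

\smallskip\noindent{\bf Dirichlet form.} We work with the measure
$\hmu=\mu_N/\kappa_N$. On $W_i$, the function $F-h_i$ dominates a
positive multiple of the squared distance to its zeros, and Laplace's
method gives
\begin{equation}
\label{mass}
\hmu(\mc E^i_N)\;=\;[1+o_N(1)]\,\nu_i\,2\pi N\,e^{N(H-h_i)}\;.
\end{equation}
With respect to $\hmu$, all edges of the cycle $\gamma^N_{\x}$ have the
same conductance,
\begin{equation}
\label{cond}
\mf c_N(\x)\;=\;(2\pi N)^{1-\frac d2}\,e^{-N[\overline F_N(\x)-H]}
\;=\;N^{1-\frac d2}\,e^{-N[F(\x_j)-H]+O(1)}\;.
\end{equation}
Let $\mc D_N(g,u)=\sum_{\x}\hmu(\x)\,g(\x)\,(-\mc L_Nu)(\x)$ and $\mc
D_N(u)=\mc D_N(u,u)$. Shifting the index along each cycle,
\begin{equation}
\label{form}
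\begin{aligned}
\mc D_N(g,u)\;&=\;\sum_{\x\in\widehat\Xi_N}\mf c_N(\x)\sum_j
[g(\x_j)-g(\x_{j-1})]\,u(\x_j)\;,\\
\mc D_N(u)\;&=\;\frac12\sum_{\x\in\widehat\Xi_N}\mf c_N(\x)\sum_j
[u(\x_j)-u(\x_{j-1})]^2\;.
\end{aligned}
\end{equation}

\noindent{\bf Paths.} Functions of bounded energy are almost constant
below the height $H$.

\begin{lemma}
\label{l31}
If $\x$, $\y$ are joined by a path on which $F\le h$, then, for all
$u:\Xi_N\to\bb R$,
\begin{equation*}
[u(\x)-u(\y)]^2\;\le\;C\,N^{2d}\,e^{N(h-H)}\,\mc D_N(u)\;.
\end{equation*}
\end{lemma}

\begin{proof}
After erasing loops, the path has at most $CN^d$ edges, all distinct.
Apply the Cauchy-Schwarz inequality and \eqref{cond}.
\end{proof}

\begin{lemma}
\label{l32}
Fix a compact set $\Lambda\subset\Xi$ and $\eta>0$. For large $N$, the
following holds for all connected sets $\Gamma\subset\overline\Xi$ and
all $\x,\y\in\Gamma$.
\begin{itemize}
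\item[(a)] If $\Gamma\subset\Lambda$, then $[\x]_N$, $[\y]_N$ are
joined by a path within distance $C/N$ of $\Gamma$.
\item[(b)] If {\rm (C)} holds and $\Gamma\subset\{F\le H-\epsilon\}$,
they are joined by a path on which $F\le\sup_\Gamma F+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Go from $\x$ to $\y$ through finitely many points of $\Gamma$, with
increments at most $1/N$, and apply $[\,\cdot\,]_N$ to each of them. In
case (a), consecutive points now differ by $N^{-1}$ times a bounded
integer vector. This vector is a bounded integer combination of the
steps of $\gamma$, and all cycles near $\Lambda$ are present. In case
(b), $\sup_{\overline\Xi}|[\y']_N-\y'|\to0$, so that (C) joins
consecutive points by paths of arbitrarily small diameter.
\end{proof}

For $u:\Xi_N\to\bb R$, define $\bar u:S\to\bb R$ by $\bar u(i)=u(\bs
m^N_i)$. Under (C), the two lemmata, with $\Gamma=W^\epsilon_i$ and
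$\eta=\epsilon/2$, give
\begin{equation}
\label{level}
\max_{\x\in\mc E^i_N}|u(\x)-\bar u(i)|\;\le\;o_N(1)\,\mc D_N(u)^{1/2}\;.
\end{equation}

\noindent{\bf Capacities.} The function $V_{\mc A,\mc B}(\x)=\bb
P_{\x}[H_{\mc A}<H_{\mc B}]$ is harmonic off $\mc A\cup\mc B$, and
$-\mc L_NV_{\mc A,\mc B}(\x)=\lambda_N(\x)\,\bb P_{\x}[H_{\mc
B}<H^+_{\mc A}]$ on $\mc A$. Thus
\begin{equation}
\label{cap}
\kappa_N^{-1}\,\Cap_N(\mc A,\mc B)\;=\;\mc D_N(g,V_{\mc A,\mc B})
\quad\text{if $g=1$ on $\mc A$ and $g=0$ on $\mc B$}\;.
\end{equation}
In the same way, $\mc D_Y(q_{A,B},p)$ depends only on the values of $p$
on $A\cup B$. Fix $m$, and write $q_i=q_{\{i\},S_m\setminus\{i\}}$,
$i\in S_m$. Since $q_i+q_k=q_{\{i,k\},S_m\setminus\{i,k\}}$, we have
$c_m(i,k)=-\mc D_Y(q_i,q_k)$ for $k\neq i$. On $S_m$, $p-p(i)$ agrees
with $\sum_{k\in S_m}[p(k)-p(i)]\,q_k$. Therefore
\begin{equation}
\label{cm}
\mc D_Y(q_i,p)\;=\;\sum_{k\in S_m}c_m(i,k)\,[p(i)-p(k)]\;.
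\end{equation}
Taking $p=q_i$ shows that
$\sum_kc_m(i,k)=\Cap_Y(\{i\},S_m\setminus\{i\})$.

\smallskip\noindent{\bf The main estimate.} The other components of
$\{F\le H\}$ form a compact, possibly empty, set $W_0=\{F\le
H\}\setminus\Omega$. Let $\mc E^0_N=W_0\cap\Xi_N$.

\begin{proposition}
\label{main}
For each $q:S\cup\{0\}\to[0,1]$ there are functions
$g^q_N:\Xi_N\to[0,1]$, equal to $q(k)$ on $\mc E^k_N$ for $0\le k\le
M$, such that, uniformly over $u:\Xi_N\to[-1,1]$,
\begin{equation*}
\mc D_N(g^q_N,u)\;=\;\mc D_Y(q,\bar u)\;+\;
o_N(1)\,\big[1+\mc D_N(u)^{1/2}\big]\;.
\end{equation*}
\end{proposition}

When $q$ is given only on $S$, we set $q(0)=0$.

\smallskip\noindent{\bf Comments on the proof.} Near a saddle point,
$\mc D_N(g,u)$ is a discrete analogue of $\int e^{-N(F-H)}\,\nabla
u\cdot\bb A\nabla g$. We choose coordinates $(t,s)$ in which $F-H$ is
close to $(|s|^2-t^2)/2$ and $\bb A\nabla t$ points along the $t$-axis.
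If $g$ is a primitive in $t$ of $e^{-Nt^2/2}$, the integral becomes a
multiple of $\int e^{-N|s|^2/2}\,\partial_tu\,dt\,ds$, which only sees
the values of $u$ in the two wells.

\smallskip\noindent{\bf Summary of the article.} The function $g^q_N$
is defined in Section \ref{sec4}, and Proposition \ref{main} is proved
in Section \ref{sec5}, without using (C). Each of the three following
sections deduces one theorem from it.

\section{The test function around saddle points}
\label{sec4}

\subsection{The geometry around the saddle point}
Fix $\sg\in\mf S$, and write $\bb H=\bb H_\sg$. Let $\bs e_1$ be an
eigenvector of $\bb A\bb H$ for $-\mu_\sg$, and let $\bs v=-\bb H\bs
e_1$, so that $\bb A\bs v=\mu_\sg\bs e_1$. By Lemma \ref{app},
$\mu_\sg\,\bs e_1\cdot\bb H\bs e_1=-\bs v\cdot\bb A\bs v<0$, and we may
assume that $\bs e_1\cdot\bb H\bs e_1=-1$. The form $\bb H$ is then
positive definite on $\bs v^\perp$, the $\bb H$-orthogonal complement
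of $\bs e_1$. Take an $\bb H$-orthonormal basis $\bs e_2,\dots,\bs e_d$
of $\bs v^\perp$, and define coordinates $(t,s)\in\bb R\times\bb
R^{d-1}$ by
\begin{equation*}
\x\;=\;\sg+t\,\bs e_1+\sum_{n=2}^d s_n\,\bs e_n\;,\qquad
\rho\;=\;(t^2+|s|^2)^{1/2}\;.
\end{equation*}
Then $t=\bs v\cdot(\x-\sg)$ and $d\x=(-\det\bb H)^{-1/2}\,dt\,ds$. From
$\x_{j-1}$ to $\x_j$, the coordinate $t$ increases by $a_j/N$, where
$a_j=a^\sg_j=\bs v\cdot(\z_j-\z_{j-1})$. These numbers satisfy
\begin{equation}
\label{aj}
\sum_ja_j\;=\;0\;,\qquad
\sum_ja_j\,\z_j\;=\;\bb A\bs v\;=\;\mu_\sg\,\bs e_1\;.
\end{equation}

Let $\mc C_\sg(r)=\{\rho\le r\}$. Fix $\rho_0>0$ so small that the sets
$\mc C_\sg(2\rho_0)$, $\sg\in\mf S$, are disjoint subsets of
$\Xi\cap\{F>H-\epsilon\}$ on which
\begin{equation}
\label{taylor}
\big|\nabla_{(t,s)}F-(-t,s)\big|\;\le\;\frac\rho5\;,\quad\text{hence}
\quad\Big|F-H-\frac{|s|^2-t^2}2\Big|\;\le\;\frac{\rho^2}{10}\;\cdot
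\end{equation}
In particular,
\begin{equation}
\label{dom}
t^2+(F-H)\;\ge\;\tfrac25\,\rho^2\;,\qquad
|s|^2-(F-H)\;\ge\;\tfrac25\,\rho^2\;.
\end{equation}
Consider the two convex cones $\ms
K^\pm=\{\rho\le2\rho_0,\ |s|^2\le\rho^2/5,\ \pm t>0\}$. By
\eqref{taylor},
\begin{equation}
\label{cone}
F\;\le\;H-\rho^2/5\quad\text{on }\ms K^\pm\;.
\end{equation}
Thus $\ms K^\pm$ lies in one of the sets $\mathring W_i$, whose index
we call $\sg^\pm$.

\begin{lemma}
\label{l41}
If $\x\in\mc C_\sg(2\rho_0)\setminus\{\sg\}$ and $F(\x)\le H$, then
either $t>0$ and $\x\in W_{\sg^+}$, or $t<0$ and $\x\in W_{\sg^-}$. The
wells which contain $\sg$ are $W_{\sg^+}$ and $W_{\sg^-}$.
\end{lemma}

\begin{proof}
By \eqref{dom}, $t\neq0$. Outside the cones,
$s\cdot\nabla_sF\ge|s|(|s|-\rho/5)>0$. Shrinking $s$, with $t$ fixed,
therefore decreases $F$ strictly until the cone on the side of $\x$ is
reached. This proves the first assertion. The second one follows,
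because $\sg\in W_i$ only if $\mathring W_i$ meets $\mc
C_\sg(2\rho_0)$.
\end{proof}

\subsection{The test function}
Fix $q$ as in Proposition \ref{main}, and let
$\Delta_\sg=q(\sg^+)-q(\sg^-)$. Define a step function $q^\circ$ on
$\overline\Xi$ as follows. On $\mc C_\sg(2\rho_0)$ it is $q(\sg^+)$ if
$t>0$ and $q(\sg^-)$ if $t\le0$. At any other point it is $q(k)$, where
$W_k$ is a nearest set among $W_0,\dots,W_M$. With $\Phi$ the standard
normal distribution function, set
\begin{equation*}
g\;=\;g^q_N\;=\;\begin{cases}
q(\sg^-)+\Delta_\sg\,\Phi(\sqrt N\,t) &
\text{on $\mc C_\sg(2\rho_0)$, $\sg\in\mf S$}\;,\\
q^\circ & \text{elsewhere}\;.\end{cases}
\end{equation*}
The sets $\mc E^k_N$, $0\le k\le M$, do not meet any $\mc
C_\sg(2\rho_0)$, so $g=q(k)$ on $\mc E^k_N$. In view of \eqref{form},
define the \emph{current} of $g$ by
\begin{equation*}
J_j(\x)\;=\;\mf c_N(\x)\,[g(\x_j)-g(\x_{j-1})]\;,\quad
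\x\in\widehat\Xi_N\;.
\end{equation*}

\begin{lemma}
\label{l42}
There is $\delta>0$ such that $J_j(\x)^2/\mf c_N(\x)\le CNe^{-\delta
N}$ for all $j$ and all $\x\in\widehat\Xi_N$ outside $\bigcup_\sg\mc
C_\sg(\rho_0)$.
\end{lemma}

\begin{proof}
A point of $W_k\setminus\mf S$ belongs to no other $W_{k'}$. By Lemma
\ref{l41}, both rules defining $q^\circ$ give the value $q(k)$ near it.
Hence $q^\circ$ is locally constant at each point of $\{F\le
H\}\setminus\mf S$. By compactness, there is $\delta>0$ such that, for
$\x$ as in the statement, either $q^\circ$ is constant on
$\gamma^N_{\x}$ or $F(\x)\ge H+\delta$. This gives the bound with
$q^\circ$ in place of $g$.

If $g\ne q^\circ$ at a vertex $\x_j$, this vertex lies in some $\mc
C_\sg(2\rho_0)$ and has $\rho\ge\rho_0/2$. There $|g-q^\circ|\le
e^{-Nt^2/2}$, so that, by \eqref{cond} and \eqref{dom}, $\mf
c_N(\x)\,[g(\x_j)-q^\circ(\x_j)]^2\le CNe^{-N\rho_0^2/10}$.
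\end{proof}

\section{Currents at saddle points}
\label{sec5}

Let $\varepsilon_N=N^{-1/3}$, and fix a smooth non-increasing function
$\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In the
coordinates attached to $\sg$, set
\begin{equation*}
\psi_\sg\;=\;e^{-G(\sg)}\,(2\pi N)^{\frac{1-d}2}\,e^{-N|s|^2/2}\,
\chi(\rho/\varepsilon_N)\;.
\end{equation*}
This function depends on $t$ only through the cutoff. We first compare
it with the current. Let
\begin{equation*}
R_j(\x)\;=\;J_j(\x)-\sum_{\sg\in\mf S}\Delta_\sg\,a^\sg_j\,\psi_\sg(\x)\;.
\end{equation*}

\begin{lemma}
\label{l51}
For each $j$, $\sum_{\x\in\widehat\Xi_N}R_j(\x)^2/\mf c_N(\x)\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l42}, it is enough to sum over one set $\mc
C_\sg(\rho_0)$. There $|\nabla F|\le C\rho$, and the mean value
theorem, applied to $\Phi$ and to $F$, gives
\begin{equation*}
J_j(\x)\;=\;\Delta_\sg\,a_j\,(2\pi N)^{\frac{1-d}2}
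\exp\Big\{-N\Big[F(\x)-H+\frac{t^2}2\Big]-\overline G_N(\x)
+O\Big(\rho+\frac1N\Big)\Big\}\;,
\end{equation*}
where $\overline G_N(\x)$ is the average of $G_N$ over $\gamma^N_{\x}$.
By \eqref{cond} and \eqref{dom}, both $J_j^2/\mf c_N$ and
$\psi_\sg^2/\mf c_N$ are at most $CN^{-d/2}e^{-2N\rho^2/5}$ on $\mc
C_\sg(\rho_0)$. The sum of this bound over $\x$ is a Riemann sum in the
variable $y=\sqrt N(t,s)$.

Fix $b>0$. On $\{\rho\le b/\sqrt N\}$, the exponent above is
$-N|s|^2/2-G(\sg)+o_N(1)$, so that $R_j=o_N(1)\,\psi_\sg$ uniformly.
The upper limit of the sum is therefore at most $C\int_{|y|\ge
b}e^{-2|y|^2/5}\,dy$. Let $b\to\infty$.
\end{proof}

\begin{lemma}
\label{l52}
For each $\sg\in\mf S$, uniformly over $u:\Xi_N\to[-1,1]$,
\begin{equation*}
\sum_{\x}\psi_\sg(\x)\sum_ja_j\,u(\x_j)\;=\;
\omega_\sg\,[\bar u(\sg^+)-\bar u(\sg^-)]
\;+\;o_N(1)\,\big[1+\mc D_N(u)^{1/2}\big]\;.
\end{equation*}
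\end{lemma}

\begin{proof}
Write $\psi=\psi_\sg$. Since $\varepsilon_N^{-2}\le N$, the second
derivatives of $\psi$ are bounded by
$CN^{(3-d)/2}e^{-N|s|^2/4}\,\mb 1\{\rho\le2\varepsilon_N\}$. Comparing
the sum with an integral, for any fixed $C_0$,
\begin{equation}
\label{second}
\frac1{N^2}\sum_{\x}\,\sup_{|\y-\x|\le C_0/N}|\nabla^2\psi(\y)|
\;\le\;C\,N^{-2}\,N^{\frac{3-d}2}\,N^d\,\varepsilon_N\,N^{\frac{1-d}2}
\;=\;C\,\varepsilon_N\;.
\end{equation}
By a change of variables, Taylor's formula, \eqref{aj} and
\eqref{second}, the left hand side in the lemma equals
\begin{equation}
\label{parts}
\sum_{\x}u(\x)\sum_ja_j\,\psi(\x-\z_j/N)\;=\;
\sum_{\x}u(\x)\,\varphi(\x)\;+\;O(\varepsilon_N)\;,
\end{equation}
where $\varphi=-(\mu_\sg/N)\,\partial_t\psi$. The function $\varphi$ is
supported in $\{\varepsilon_N\le\rho\le2\varepsilon_N\}$, and
$t\varphi\ge0$. By \eqref{second}, the sums of its positive and negative
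parts may be replaced by integrals, with an error $O(\varepsilon_N)$.
Integrating first in $t$,
\begin{equation}
\label{flux}
\sum_{\x:\,\pm t>0}|\varphi(\x)|\;=\;
\frac{\mu_\sg\,N^{d-1}}{\sqrt{-\det\bb H}}
\int_{\bb R^{d-1}}\psi(0,s)\,ds\;+\;O(\varepsilon_N)
\;=\;\omega_\sg+o_N(1)\;.
\end{equation}

On the support of $\varphi$ and outside the cones $\ms K^\pm$, we have
$N|s|^2\ge N^{1/3}/5$. These points contribute $o_N(1)$ to
\eqref{parts} and \eqref{flux}. It remains to evaluate $u$ on $\ms
K^\pm\cap\{\rho\ge\varepsilon_N\}$. This set is connected and contains
$\sg\pm\rho_0\bs e_1$, which a fixed curve in $\mathring W_{\sg^\pm}$
joins to $\bs m_{\sg^\pm}$. By \eqref{cone} and Lemma \ref{l32}(a),
each of its lattice points $\x$ is joined to $\bs m^N_{\sg^\pm}$ by a
path on which $F\le H-\varepsilon_N^2/5+C/N$. By Lemma \ref{l31},
\begin{equation*}
[u(\x)-\bar u(\sg^\pm)]^2\;\le\;C\,N^{2d}\,e^{-N^{1/3}/5}\,\mc D_N(u)\;.
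\end{equation*}
Insert this in \eqref{parts} and use \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Since $\sum_jR_j(\x)=0$, formula \eqref{form} reads
\begin{equation*}
\mc D_N(g,u)\;=\;\sum_{\sg}\Delta_\sg\sum_{\x}\psi_\sg(\x)
\sum_ja^\sg_j\,u(\x_j)\;+\;\sum_{\x,j}R_j(\x)\,[u(\x_j)-u(\x)]\;.
\end{equation*}
As $\sum_{\x}\mf c_N(\x)[u(\x_j)-u(\x)]^2\le 2L\,\mc D_N(u)$, the last
sum is $o_N(1)\,\mc D_N(u)^{1/2}$ by the Cauchy-Schwarz inequality and
Lemma \ref{l51}. Apply Lemma \ref{l52} to the first one, and note that
$\sum_\sg\omega_\sg\Delta_\sg[\bar u(\sg^+)-\bar u(\sg^-)]=\mc
D_Y(q,\bar u)$ by Lemma \ref{l41}.
\end{proof}

\section{Computation of Capacities}
\label{sec6}

The next statement contains Theorem \ref{t1}, because $\Cap_Y(A,B)>0$.

\begin{proposition}
\label{p61}
Let $A$, $B$ be disjoint, non-empty subsets of $S$, and suppose that
\begin{equation*}
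\{\bs m^N_i:i\in A\}\subset\mc A_N\subset\mc E_N(A)\;,\qquad
\{\bs m^N_i:i\in B\}\subset\mc B_N\subset\mc E_N(B)\cup\mc E^0_N\;.
\end{equation*}
Then $K_N=\kappa_N^{-1}\Cap_N(\mc A_N,\mc B_N)$ converges to
$\Cap_Y(A,B)$.
\end{proposition}

\begin{proof}
Take $q=q_{A,B}$ and $u=V_{\mc A_N,\mc B_N}$. By \eqref{cap}, $K_N=\mc
D_N(g^q_N,u)=\mc D_N(u)$. Since $\bar u=q$ on $A\cup B$, $\mc
D_Y(q,\bar u)=\Cap_Y(A,B)$. Proposition \ref{main} becomes
\begin{equation*}
K_N\;=\;\Cap_Y(A,B)+o_N(1)\,\big[1+K_N^{1/2}\big]\;.
\end{equation*}
Hence $K_N$ is bounded, and the claim follows.
\end{proof}

\section{Metastability}
\label{sec7}

Fix $m$, $i\in S_m$ and $\lambda>0$. Write $\beta=\beta^{(m)}_N$,
$r_m(i)=\sum_kr_m(i,k)$ and $\mc B=\mc E_N(S_m\setminus\{i\})\cup\mc
E^0_N$. The next lemma gives the exit law of $\mc E^i_N$.

\begin{lemma}
\label{l71}
Let $p:S\cup\{0\}\to[0,1]$ vanish at $i$, and let $f_N:\Xi_N\to[0,1]$
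be equal to $p(k)$ on $\mc E^k_N$ for $k\in S_m\cup\{0\}$. Then,
uniformly in $\x\in\mc E^i_N$,
\begin{equation*}
u(\x)\;:=\;\bb E_{\x}\Big[\int_0^\infty\lambda e^{-\lambda t}
f_N\big(X_N(\beta t\wedge H_{\mc B})\big)\,dt\Big]\;\longrightarrow\;
\frac{\sum_{k\in S_m}r_m(i,k)\,p(k)}{\lambda+r_m(i)}\;\cdot
\end{equation*}
\end{lemma}

\begin{proof}
We have $0\le u\le1$, $u=f_N$ on $\mc B$, and $-\mc
L_Nu=(\lambda/\beta)(f_N-u)$ off $\mc B$. A point outside $\mc B\cup\mc
E^i_N$ either satisfies $F>H-\epsilon$ or lies in a valley of depth
less than $\theta_m$. These points have total $\hmu$-mass
$o_N(1)\,\beta$. Therefore, if $|\phi|\le1$ and $\phi=0$ on $\mc B$,
\begin{equation}
\label{weak}
\mc D_N(\phi,u)\;=\;-\,\frac\lambda\beta\sum_{\x\in\mc E^i_N}
\hmu(\x)\,\phi(\x)\,u(\x)\;+\;o_N(1)\;.
\end{equation}

Take first $\phi=u-g^p_N$, which equals $u$ on $\mc E^i_N$. This gives
$\mc D_N(u)\le\mc D_N(g^p_N,u)+o_N(1)$. By Proposition \ref{main}, $\mc
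D_N(u)$ is bounded, and by \eqref{level}, $u=\bar u(i)+o_N(1)$
uniformly on $\mc E^i_N$.

Take now $\phi=g^{q_i}_N$, and let $\alpha_N=\hmu(\mc E^i_N)/\beta$. By
Proposition \ref{main} and \eqref{cm}, equation \eqref{weak} becomes
\begin{equation*}
\sum_{k\in S_m}c_m(i,k)\,[\bar u(i)-p(k)]\;=\;
-\,\lambda\,\alpha_N\,[\bar u(i)+o_N(1)]\;+\;o_N(1)\;.
\end{equation*}
By \eqref{mass}, $\alpha_N\to\nu_i$ if $i\in T_m$, and
$\alpha_N\to\infty$ otherwise. Solving for $\bar u(i)$ gives the result
in both cases.
\end{proof}

\noindent{\bf Soft topology.} For a trajectory in $\bb N$ defined on a
bounded time interval $[0,T]$, let $\mf R_n$ record the last site
visited in $\{1,\dots,n\}$, with the value $1$ before the first visit.
By \cite[Section 4]{Lan}, laws converge in the soft topology if and
only if, for every $n$, their images under $\mf R_n$ converge in the
Skorohod topology.

\begin{proof}[Proof of Theorem \ref{t2}]
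Let $\zeta_N(t)$ be the last point of $S_m$ visited by
$Y^{(m)}_N(\beta\,\cdot)$ up to time $t$, and let $\tau$ be its first
jump time. Apply Lemma \ref{l71} to the indicator of $\mc E^k_N$, where
$k\in S_m\setminus\{i\}$ or $k=0$. In this case,
\begin{equation*}
u(\x)\;=\;\bb E_{\x}\big[e^{-\lambda H_{\mc B}/\beta}\,;\,
X_N(H_{\mc B})\in\mc E^k_N\big]\;.
\end{equation*}
For $k=0$ the limit is zero, and $\beta\tau=H_{\mc B}$ unless $\mc
B$ is entered through $\mc E^0_N$. Hence, for $k\in
S_m\setminus\{i\}$, uniformly in $\x\in\mc E^i_N$,
\begin{equation*}
\bb E_{\x}\big[e^{-\lambda\tau}\,;\,\zeta_N(\tau)=k\big]
\;\longrightarrow\;\frac{r_m(i,k)}{\lambda+r_m(i)}\;\cdot
\end{equation*}
The right hand side is the same quantity under $\mb Q^{(m)}_i$.

This holds for all $i\in S_m$ and $\lambda>0$. By the strong Markov
property and the uniformity in $\x$, the joint Laplace transform of the
first $n$ holding times of $\zeta_N$, along any given sequence of
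states, converges to the product of these limits. So the sequence of
holding times and states converges in law to that of a chain $\zeta$
with law $\mb Q^{(m)}_i$, where an infinite holding time ends the
sequence.

Realize this convergence almost surely. The chain $\zeta$ has finitely
many jumps in $[0,T]$, none at $T$. Thus, for large $N$, $\zeta_N$ is
on $[0,T]$ the composition of $\zeta$ with a time change which tends to
the identity. The map $\mf R_n$ commutes with time changes, and $\mf
R_nY^{(m)}_N(\beta\,\cdot)=\mf R_n\zeta_N$ for $N>\max\{n,M\}$. This
proves the theorem.
\end{proof}

\begin{remark}
Lemma \ref{l71}, applied to the indicator of $\Xi_N\setminus\mc
E_N(S_m)$, shows that the discounted time spent in this set before
$\tau$ vanishes on the scale $\beta$. Since the number of jumps of
$\zeta_N$ in $[0,T]$ is tight, the fraction of $[0,\beta T]$ spent
outside $\mc E_N(S_m)$ also vanishes in probability.
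\end{remark}

\section{Proof of Theorem \ref{t3}}
\label{sec8}

Write $\bs m=\bs m^N_i$, $\mc B=[\mc M_i]_N$, $\beta=\beta^{(m)}_N$ and
$B=S_m\setminus\{i\}$. The set $\mc B$ contains $\bs m^N_k$ for $k\in
B$, and lies in $\mc E_N(B)\cup\mc E^0_N$. By Proposition \ref{p61} and
\eqref{cm},
\begin{equation*}
K_N\;=\;\kappa_N^{-1}\,\Cap_N(\{\bs m\},\mc B)\;\longrightarrow\;
\sum_{k\in S_m}c_m(i,k)\;>\;0\;.
\end{equation*}
In particular, $\mc B$ can be reached from $\bs m$. Let $\mc G(\x,\y)$
be the mean time spent at $\y$ before $H_{\mc B}$, starting from $\x$.
We have to show that $\sum_{\x}\mc G(\bs
m,\x)=[1+o_N(1)]\,\nu_i\beta/K_N$.

Let $U(\x)=\mc G(\bs m,\x)/\hmu(\x)$. By Dynkin's formula, $\mc
D_N(U,f)=f(\bs m)$ for every $f$ which vanishes on $\mc B$. The choice
$f=V_{\{\bs m\},\mc B}$ and \eqref{cap} give $U(\bs m)=1/K_N$. The
choice $f=U$ gives $\mc D_N(U)=1/K_N$. By \eqref{level} and
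\eqref{mass},
\begin{equation*}
\sum_{\x\in\mc E^i_N}\mc G(\bs m,\x)\;=\;
\sum_{\x\in\mc E^i_N}\hmu(\x)\,U(\x)\;=\;
[1+o_N(1)]\,\frac{\nu_i\,\beta}{K_N}\;\cdot
\end{equation*}
It remains to show that the other points contribute $o_N(1)\,\beta$.
Fix $\delta>0$ such that $h_i+\delta<H-\epsilon$ and no local minimum
has its height in $(h_i,h_i+\delta]$.

Consider first the points with $F(\x)>h_i+\delta$. Let $\mc G^*$ be the
Green function of the time-reversed walk, also killed on $\mc B$. Then
\begin{equation*}
\hmu(\bs m)\,U(\x)\;=\;\mc G^*(\x,\bs m)\;\le\;\mc G^*(\bs m,\bs m)
\;=\;\hmu(\bs m)\,U(\bs m)\;.
\end{equation*}
Thus $U\le1/K_N$, and these points contribute at most
$CN^{d+1}e^{N(\theta_m-\delta)}$.

Suppose now that $F(\x)\le h_i+\delta$ and $\x\notin\mc E^i_N\cup\mc
B$. The sets $W_0,\dots,W_M$ are disjoint below the height $H$, so the
component of $\{F\le F(\x)\}$ which contains $\x$ does not meet $W_i$.
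It contains a local minimum, which belongs to $\mc M_i$ by the choice
of $\delta$. By Lemma \ref{l32}(b), $\x$ is joined to $\mc B$ by a path
on which $F\le F(\x)+\theta_m/2$. The function $w=\mc G(\cdot,\x)$
vanishes on $\mc B$ and satisfies $-\mc L_Nw=\mb 1_{\{\x\}}$ off $\mc
B$. Hence $\mc D_N(w)=\hmu(\x)\,w(\x)$, and Lemma \ref{l31} gives
\begin{equation*}
\mc G(\bs m,\x)\;\le\;w(\x)\;\le\;
C\,N^{2d}\,e^{N[F(\x)+\theta_m/2-H]}\,\hmu(\x)
\;\le\;C\,N^{2d+1}\,e^{N\theta_m/2}\;.
\end{equation*}
There are at most $CN^d$ such points. Both contributions are
$o_N(1)\,\beta$, and the theorem is proved. \qed

\section{Appendix}

The constant $\mu_\sg$ is well defined by the following known fact,
cf.\ \cite[Section 11]{LS}.

\begin{lemma}
\label{app}
We have $\y\cdot\bb A\y>0$ for all $\y\neq\bs 0$. If $\bb H$ is
symmetric, with one negative and $d-1$ positive eigenvalues, then $\bb
A\bb H$ has exactly one negative eigenvalue, and it is simple.
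\end{lemma}

\begin{proof}
The first assertion follows from $\y\cdot\bb
A\y=\frac12\sum_j[(\z_{j+1}-\z_j)\cdot\y]^2$. All matrices on the
segment from $\bb A$ to the identity are then invertible, so $\det\bb
A>0$. Hence $\det(\bb A\bb H)<0$, and there is a negative eigenvalue.

Let $E$ be the sum of the generalized eigenspaces of the negative
eigenvalues. A non-zero solution of $\dot{\y}=-\bb A\bb H\y$ in $E$
tends to $\bs 0$ as time goes to $-\infty$. Along it, the derivative of
$\y\cdot\bb H\y$ is $-2\,\bb H\y\cdot\bb A\bb H\y<0$. Thus $\bb H$ is
negative definite on $E$, and $\dim E=1$.
\end{proof}

\end{document}
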